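\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}[1]{\mathbb{I}\{#1\}}
\newcommand{\ceq}{\coloneqq}

\title{A Short Proof of the $T^{2/3}$ Lower Bound for Market Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online market making, a learner quotes a bid and an ask to each of $T$
traders, sees only whether the trader buys, sells, or leaves, and closes any
resulting position at a market price disclosed afterwards. The main theorem of
\citet{mm} says that regret of order $T^{2/3}$ is unavoidable, even when market
prices and valuations are i.i.d., independent of each other, and have Lipschitz
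distribution functions. We give a short, self-contained proof. One inequality
bounds the information that a quote provides about all hard instances together
by an affine function of its regret. A linear change of measure then finishes
the argument. Both steps come from $\ln x\le x-1$. The proof also improves the
constant, covers every horizon, and extends from Lipschitz constants $L\ge8$ to
all $L>1$, which is the largest possible range.
\end{abstract}

\noindent\textbf{Keywords:} Market making, online learning, regret lower bounds,
change of measure.

\section{Introduction}

A market maker stands ready to trade on both sides of a market and is paid for
this service through the spread between its bid and its ask. When the
valuations of its customers are unknown, the two quotes are also its means of
measuring them. The two purposes conflict. A narrow spread measures the
valuation distribution very accurately near one point, but it may force the
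maker to trade at a loss.

\citet{mm} formalized this problem as an online learning task and showed that
its minimax regret is of order $T^{2/3}$. Their main result is the lower bound.
It is delicate because the learner can buy better information at the price of
more regret in a continuum of ways, all of which must be ruled out. This paper
shows that they can be ruled out together, by a calculation about a single
round.

\subsection{Related works}

\paragraph{Online market making.}
The closest work is \citet[Theorem~2 and Appendix~D]{mm}, which contains the
only earlier proof of the theorem that we know of. We keep its underlying idea:
make an interval of bids equally profitable, and hide a tent-shaped bump of
height $\e$ in one of $K$ cells of that interval. We also owe to that paper the
observations that a quote probes at most two cells, and that quotes carrying
information of order $\e$, rather than $\e^2$, cost constant regret. Later papers
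study different models, with order book feedback \citep{maran,vischi}, inventory
constraints \citep{inventory}, or persistent orders \citep{persistent}.

\paragraph{Lower bounds in digital markets.}
Averaging over $K$ perturbations of a base instance is the method of
\citet{auer}. \citet{kl} combined it with an equal-revenue distribution to
obtain the $T^{2/3}$ lower bound for posted prices. Smooth versions exist for
first-price auctions \citep{fpa} and contract design \citep{poiani}. In these
$T^{2/3}$ constructions, a round provides $O(\e^2)$ information about a bump. Two
thresholds can provide much more: \citet{dai} find an $\e$-optimal price with
$\widetilde O(\e^{-2})$ interval queries, against the known
$\widetilde\Theta(\e^{-3})$ for single thresholds. This is why the cost of
narrow spreads has to enter the argument.

\paragraph{Information and regret.}
Comparing regret with information round by round is the principle behind the
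information ratio \citep{russo} and the decision-estimation coefficient
\citep{foster}. Our change of measure is a special case of the variational
inequality of \citet{dv}. We apply it to the fraction of rounds spent on a set
of actions, in the manner of \citet{garivier} and \citet{fano}. These tools are
standard. We derive the little that we need, so no result from the literature
is used in our proofs.

\subsection{Our contributions}

We reprove the lower bound of \citet{mm} in a slightly stronger form.
Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
\toprule
 & \citet{mm} & Theorem~\ref{t:main}\\
\midrule
Range & $L\ge8$, $T\ge42$ & $L\ge9/4$, $T\ge1$\\
Constant & $10^{-6}$ & $1/2000$\\
Division of the actions & $\Theta(T^{2/3})$ regions of six kinds
   & ask $\le1/2$ or ask $>1/2$\\
Auxiliary lemmas & three & one\\
Quoted results & Pinsker's inequality, chain rule & none\\
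\bottomrule
\end{tabular}
\caption{The two proofs of the $T^{2/3}$ lower bound.}
\label{tab:compare}
\end{table}

The simplification has three sources.
\begin{enumerate}
\item We sum the information over the $K$ perturbations \emph{before} summing
over time, and bound it directly by the regret of the quote
(Lemma~\ref{l:info}). This replaces the partition of the action space, the
visit counters of its regions, and the accounting of which region informs on
which perturbation.
\item We start from the uniform distribution, alter it on one interval, and use
tents that are no steeper than the perturbed density. A single $\chi^2$ formula
then gives both information estimates, with no cases for the width of the
spread or for the position of the quotes on a tent.
\item We use a change of measure that is linear in the information. The proof
ends with one linear inequality for the worst-case regret, and does not need to
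separate algorithms that explore much from those that explore little.
\end{enumerate}
As a by-product, shrinking the instances gives the same rate for every $L>1$
(Theorem~\ref{t:all-L}).

\section{Setting}\label{s:setting}

We use the model of \citet{mm}. Write $[n]\ceq\{1,\dots,n\}$ and
$\cU\ceq\{(b,a)\in[0,1]^2:b\le a\}$. We call an element of $\cU$ a
\emph{quote}. Appendix~\ref{a:notation} lists the notation.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\textbf{Trading protocol.} In each round $t\in[T]$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item The maker chooses a bid and an ask $(B_t,A_t)\in\cU$.
\item A taker with hidden valuation $V_t\in[0,1]$ sells if $V_t\le B_t$, buys if
$V_t>A_t$, and leaves otherwise.
\item The maker learns the taker's decision and the market price
$M_t\in[0,1]$, and earns $u(B_t,A_t,M_t,V_t)$.
\end{enumerate}
\end{minipage}}
\end{center}
Here
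\[
u(b,a,m,v)\ceq(m-b)\,\one{v\le b}+(a-m)\,\one{v>a}\;.
\]
An algorithm chooses $(B_t,A_t)$ as a measurable function of its past
observations and of a random seed, which is independent of all prices and
valuations. Its regret is
\[
R_T\ceq\sup_{(b,a)\in\cU}\E\Biggl[\sum_{t=1}^Tu(b,a,M_t,V_t)\Biggr]
-\E\Biggl[\sum_{t=1}^Tu(B_t,A_t,M_t,V_t)\Biggr]\;.
\]
Our hard instances satisfy all of the following conditions.
\begin{itemize}
\item[(iid)] The pairs $(M_t,V_t)$, $t\in[T]$, are i.i.d.
\item[(iv)] In every round, $M_t$ and $V_t$ are independent.
\item[(lip)] The distribution functions of both $M_t$ and $V_t$ are
$L$-Lipschitz on $\mathbb R$.
\end{itemize}

\section{\texorpdfstring{$T^{2/3}$}{T 2/3} Lower Bound (iid+lip+iv)}

We first explain where the rate comes from. Suppose that a bump of height $\e$
is hidden in one of $K\approx1/\e$ cells. Up to constants, the learner has two
extreme ways to inspect a cell.
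\begin{itemize}
\item With a profitable ask, it collects information $\e^2$ per round and loses
$\e$ if the cell is the wrong one.
\item With an ask close to the bid, it collects information $\e$ per round and
loses a constant.
\end{itemize}
Either way, a unit of information costs regret $1/\e$. Inspecting all cells thus
costs $1/\e^2$, while ignoring the bump costs $\e T$. The two costs balance at
$\e\approx T^{-1/3}$. Since the price of information is the same at both
extremes, a proof should not need to track how the learner explores.

\begin{theorem}\label{t:main}
Let $L\ge9/4$ and $T\ge1$. For every possibly randomized algorithm, there is a
$[0,1]^2$-valued sequence $(M_t,V_t)_{t\in[T]}$ satisfying \textup{(iid)},
\textup{(iv)}, and \textup{(lip)} on which
\[
R_T\ge\frac{T^{2/3}}{2000}\;.
\]
\end{theorem}

This contains Theorem~2 of \citet{mm}, which is the same statement for $L\ge8$
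and $T\ge42$ with constant $10^{-6}$. An outline follows, and the complete proof
is in Appendix~\ref{a:main}.

\begin{proof}[Proof sketch]
Market prices are uniform on $[0,1]$. In the base instance, valuations are
uniform as well, except that the mass in $[1/6,1/3]$ is redistributed to make
all bids in this interval equally good. Instance $k\in[K]$ adds to the
distribution function a tent of height $\e$ over the $k$-th cell of the interval.

Let $\Delta_0(b,a)$ be the one-round regret of a quote in the base instance. Let
$D_k(b,a)$ be the Kullback--Leibler divergence between the laws of its feedback
in the base instance and in instance $k$. The key inequality is
\[
\sum_{k=1}^KD_k(b,a)\le12\e^2+64\e\,\Delta_0(b,a)\;.
\]
If $a>1/2$, only the bid can meet a tent, and the two affected outcomes have
probability at least $1/6$. This gives the first term. If $a\le1/2$, the sum is
at most $4\e$ and the ask forfeits a profit of $1/16$. This gives the second.

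Now let $R$ be the largest regret of the algorithm over the $K+1$ instances. By
the key inequality, the total information about all the tents is at most
$12\e^2T+64\e R$. In instance $k$, each bid outside the $k$-th cell loses at
least $\e/6$. A change of measure combines these facts into
\[
\frac{6R}{\e T}\ge\frac{\ln2}{2}-\frac{12\e^2T+64\e R}{K}\;,
\]
and we solve for $R$ with $K\approx T^{1/3}$ and $\e=1/(48K)$.
\end{proof}

\section{\texorpdfstring{$T^{2/3}$ Lower Bound for Every $L>1$}{T 2/3 Lower Bound for Every L>1}}

It is natural to ask how small $L$ can be. No distribution on $[0,1]$ satisfies
(lip) with $L<1$, and only the uniform one does with $L=1$. In the latter case,
under (iv), the constant quote $(1/4,3/4)$ has zero regret. Any larger $L$
already forces the full rate.

\begin{theorem}\label{t:all-L}
Let $L>1$, $T\ge1$, and $\theta\ceq\min\{1,\frac45(L-1)\}$. For every possibly
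randomized algorithm, there is a $[0,1]^2$-valued sequence
$(M_t,V_t)_{t\in[T]}$ satisfying \textup{(iid)}, \textup{(iv)}, and
\textup{(lip)} on which $R_T\ge\theta^2T^{2/3}/2000$.
\end{theorem}

\begin{proof}[Proof sketch]
Multiply by $\theta$ both the length of the interval of equally good bids and
the slope of the tents. The densities are then at most $1+5\theta/4$, the height
$\e$ is multiplied by $\theta^2$, and the rest of the argument is unchanged. The
details are in Appendix~\ref{a:all-L}.
\end{proof}

\section{Conclusions and Future Directions}

For the purpose of the lower bound, all the trade-offs between reward and
feedback in market making are captured by one affine inequality. The resulting
proof also shows that the rate $T^{2/3}$ arises arbitrarily close to the uniform
market. We did not optimize the factor $\theta^2$ in Theorem~\ref{t:all-L}, and
we leave open the exact dependence of the minimax regret on $L$ as $L$
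approaches $1$.

\appendix

\section{Notation}\label{a:notation}

\begin{center}
\begin{tabular}{c|l}
\toprule
$B_t,\ A_t$ & Bid and ask in round $t$\\
$M_t,\ V_t$ & Market price and valuation in round $t$\\
$I_k,\ \Lambda_k,\ \e$ & The $k$-th cell, its tent, and the height of the tents\\
$F_k$ & Distribution function of the valuations in instance $k$\\
$\Delta_k(b,a)$ & One-round regret of a quote in instance $k$\\
$p_k(\cdot\mid b,a)$ & Law of the taker's decision in instance $k$\\
$D_k(b,a)$ & Kullback--Leibler divergence of $p_0(\cdot\mid b,a)$ from
$p_k(\cdot\mid b,a)$\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{t:main}}\label{a:main}

Fix $T\ge1$ and an algorithm. Let $K\ceq\lfloor T^{1/3}\rfloor+1$ and
$\e\ceq1/(48K)$. Then $K\ge2$ and $T^{1/3}\le K\le2T^{1/3}$.

\paragraph{Hard instances.}
For $v\in[0,1]$, let
\[
F_0(v)\ceq
\begin{cases}
\dfrac1{9-18v}&\text{if }\frac16\le v\le\frac13\;,\\[6pt]
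v&\text{otherwise.}
\end{cases}
\]
The two formulas agree at $1/6$ and at $1/3$, and between these points
$F_0'=18F_0^2\in[1/2,2]$. Let $I_1,\dots,I_K$ be disjoint open subintervals of
$[1/6,1/3]$ of length $1/(6K)$. For $k\in[K]$, let
\[
\Lambda_k(v)\ceq\tfrac14\operatorname{dist}\bigl(v,[0,1]\setminus I_k\bigr)\;,
\qquad F_k\ceq F_0+\Lambda_k\;.
\]
The tent $\Lambda_k$ vanishes outside $I_k$, has slopes $\pm1/4$ inside, and
reaches height $\e$ at the midpoint $r_k$ of $I_k$. Hence each of
$F_0,\dots,F_K$ is continuous and piecewise $C^1$, with
\begin{equation}\label{e:shape}
\tfrac14\le F_k'\le\tfrac94
\qquad\text{and}\qquad
F_k(v)=v\ \text{ for }v\in[0,1]\setminus\bigl(\tfrac16,\tfrac13\bigr)\;.
\end{equation}
In particular, it is a $9/4$-Lipschitz distribution function. In
\emph{instance} $k\in\{0,\dots,K\}$, each $M_t$ is uniform on $[0,1]$, each $V_t$
has distribution function $F_k$, and all these variables are independent. Thus
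(iid), (iv), and (lip) hold. Let $\E_k$ denote expectation in instance $k$, and
let $R$ be the largest regret of the algorithm over the $K+1$ instances. We show
that $R\ge T^{2/3}/2000$.

\paragraph{Regret of a quote.}
In instance $k$, the quote $(b,a)$ has expected utility
\[
g_k(b,a)\ceq\bigl(\tfrac12-b\bigr)F_k(b)
+\bigl(a-\tfrac12\bigr)\bigl(1-F_k(a)\bigr)\;.
\]
Let $\Delta_k\ceq\max_{\cU}g_k-g_k\ge0$. Since $(M_t,V_t)$ is independent of
$(B_t,A_t)$, the regret in instance $k$ equals
$\E_k\bigl[\sum_t\Delta_k(B_t,A_t)\bigr]$.

The ask term of $g_k$ is nonpositive for $a\le1/2$. For $a>1/2$ it equals
$(a-\frac12)(1-a)\le\frac1{16}$, with equality at $a=3/4$. The bid term of $g_0$
equals $\frac1{18}$ on $[1/6,1/3]$, and
$\frac1{18}-(b-\frac16)(b-\frac13)\le\frac1{18}$ elsewhere. For $k\in[K]$, the
bid term of $g_k$ agrees with that of $g_0$ outside $I_k$, and at $r_k$ it equals
$\frac1{18}+(\frac12-r_k)\e\ge\frac1{18}+\frac\e6$. Comparing with the quote
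$(r_k,3/4)$ in instance $0$ and in instance $k$, we get
\begin{equation}\label{e:gaps}
\Delta_0(b,a)\ge\frac1{16}\,\one{a\le1/2}\;,
\qquad
\Delta_k(b,a)\ge\frac\e6\,\one{b\notin I_k}\quad\text{for }k\in[K]\;.
\end{equation}

\paragraph{Information of a quote.}
The taker's decision is the index $y\in\{1,2,3\}$ of the interval, among
$[0,b]$, $(b,a]$, and $(a,1]$, that contains the valuation. In instance $k$ its
law is
\[
p_k(\cdot\mid b,a)\ceq\bigl(F_k(b),\ F_k(a)-F_k(b),\ 1-F_k(a)\bigr)\;.
\]
Intervals of length zero have probability zero in every instance, and we omit
them throughout. For the others, \eqref{e:shape} gives $p_k/p_0\in[1/9,9]$, so
all ratios and logarithms below are bounded. Define
\[
D_k(b,a)\ceq\sum_yp_0(y\mid b,a)\ln\frac{p_0(y\mid b,a)}{p_k(y\mid b,a)}\;.
\]
Lemma~\ref{l:info} below shows that $\sum_{k=1}^KD_k\le12\e^2+64\e\Delta_0$ on
all of $\cU$. Summing over the rounds,
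\begin{equation}\label{e:budget}
\sum_{k=1}^K\E_0\Biggl[\sum_{t=1}^TD_k(B_t,A_t)\Biggr]\le12\e^2T+64\e R\;.
\end{equation}

\paragraph{Change of measure.}
Let $Y_t$ be the decision in round $t$. Let $\xi$ consist of the seed and all
the market prices. It has the same law in every instance and is independent of
the valuations. Given $\xi$, the quote $(B_t,A_t)$ is a function of
$Y_1,\dots,Y_{t-1}$, so in instance $k$ the sequence of decisions has conditional
probability $\prod_tp_k(Y_t\mid B_t,A_t)$. Therefore $\E_k[X]=\E_0[\rho_kX]$ for
every bounded measurable function $X$ of $(\xi,Y_1,\dots,Y_T)$, where
\[
\rho_k\ceq\prod_{t=1}^T\frac{p_k(Y_t\mid B_t,A_t)}{p_0(Y_t\mid B_t,A_t)}\;.
\]
Conditioning the $t$-th term of $\ln\rho_k$ on $(B_t,A_t)$ gives
$\E_0[\ln\rho_k]=-\E_0\bigl[\sum_tD_k(B_t,A_t)\bigr]$.

For $k\in[K]$, let $Z_k\in[0,1]$ be the fraction of rounds in which
$B_t\notin I_k$. We use \eqref{e:gaps}, then $x-1\ge\ln x$, and finally
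$\ln(1+z)\ge z\ln2$ for $z\in[0,1]$:
\begin{align*}
\frac{6R}{\e T}
\ge\E_k[Z_k]
=\E_0\bigl[\rho_k(1+Z_k)-1\bigr]
&\ge\E_0\bigl[\ln(1+Z_k)+\ln\rho_k\bigr]\\
&\ge(\ln2)\,\E_0[Z_k]-\E_0\Biggl[\sum_{t=1}^TD_k(B_t,A_t)\Biggr]\;.
\end{align*}
A bid lies in at most one cell, so $\sum_kZ_k\ge K-1\ge K/2$. Averaging over
$k\in[K]$ and using \eqref{e:budget},
\begin{equation}\label{e:final}
\frac{6R}{\e T}\ge\frac{\ln2}2-\frac{12\e^2T+64\e R}K\;.
\end{equation}
By the choice of $K$ and $\e$,
\begin{equation}\label{e:numbers}
\frac6{\e T}=\frac{288K}T\le\frac{576}{T^{2/3}}\;,\qquad
\frac{64\e}K=\frac4{3K^2}\le\frac2{T^{2/3}}\;,\qquad
\frac{12\e^2T}K=\frac T{192K^3}\le\frac1{192}\;.
\end{equation}
Hence $578\,R/T^{2/3}\ge\frac{\ln2}2-\frac1{192}>\frac13$, and so
$R\ge T^{2/3}/2000$. \qed

\medskip
It remains to prove the inequality behind \eqref{e:budget}.

\begin{lemma}\label{l:info}
For every $(b,a)\in\cU$,
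\[
\sum_{k=1}^KD_k(b,a)\le12\e^2+64\e\,\Delta_0(b,a)\;.
\]
\end{lemma}

\begin{proof}
Drop $(b,a)$ from the notation. We have
$p_k-p_0=\bigl(\Lambda_k(b),\ \Lambda_k(a)-\Lambda_k(b),\ -\Lambda_k(a)\bigr)$.
Since $\ln x\le x-1$ and both $p_0$ and $p_k$ sum to one,
\begin{equation}\label{e:chi}
D_k\le\sum_y\frac{p_0(y)^2}{p_k(y)}-1
=\sum_y\frac{\bigl(p_k(y)-p_0(y)\bigr)^2}{p_k(y)}\;.
\end{equation}

Suppose that $a>1/2$. All tents vanish at $a$, so $D_k=0$ unless $b\in I_k$,
which holds for at most one $k$. For that $k$, \eqref{e:shape} gives
$F_k(b)\in[1/6,1/3]$ and $F_k(a)>1/2$. Thus $p_k(1)$ and $p_k(2)$ are at least
$1/6$, and \eqref{e:chi} yields $D_k\le6\e^2+6\e^2=12\e^2$.

Suppose that $a\le1/2$. The numbers $p_k(y)-p_0(y)$ and $p_k(y)$ are the
increments of $\Lambda_k$ and of $F_k$ over the same interval. As
$|\Lambda_k'|\le1/4\le F_k'$, we have $|p_k(y)-p_0(y)|\le p_k(y)$, and
\eqref{e:chi} yields
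\[
D_k\le\sum_y|p_k(y)-p_0(y)|\le2\Lambda_k(b)+2\Lambda_k(a)\;.
\]
The cells are disjoint, so $\sum_k\Lambda_k\le\e$ everywhere. By \eqref{e:gaps},
we conclude that $\sum_kD_k\le4\e\le64\e\,\Delta_0$.
\end{proof}

\section{Proof of Theorem \ref{t:all-L}}\label{a:all-L}

Keep $K$ and the market prices of Appendix~\ref{a:main}. Let
$\alpha\ceq(3-\theta)/12$ and $\beta\ceq(3+\theta)/12$, so that
$\alpha+\beta=1/2$ and $[\alpha,\beta]\subseteq[1/6,1/3]$. Set
$F_0(v)\ceq\alpha\beta/(\frac12-v)$ on $[\alpha,\beta]$, and $F_0(v)\ceq v$ on
the rest of $[0,1]$. The two formulas agree at $\alpha$ and at $\beta$, and
between these points
\[
F_0'=\frac{F_0^2}{\alpha\beta}
\in\Bigl[\frac{3-\theta}{3+\theta},\ \frac{3+\theta}{3-\theta}\Bigr]
\subseteq\Bigl[\frac12,\ 1+\theta\Bigr]\;.
\]
Let $I_1,\dots,I_K$ be disjoint open subintervals of $[\alpha,\beta]$ of length
$\theta/(6K)$. Set
$\Lambda_k(v)\ceq\frac\theta4\operatorname{dist}(v,[0,1]\setminus I_k)$ and
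$F_k\ceq F_0+\Lambda_k$. The tents now have height $\e\ceq\theta^2/(48K)$. All
densities lie in $[1/4,\,1+5\theta/4]$, and $1+5\theta/4=\min\{9/4,L\}$. Hence
both (lip) and \eqref{e:shape} hold.

The bid term of $g_0$ equals $\alpha\beta$ on $[\alpha,\beta]$, and
$\alpha\beta-(b-\alpha)(b-\beta)\le\alpha\beta$ elsewhere. So \eqref{e:gaps}
follows as before, with $\alpha\beta$ in place of $1/18$. Apart from
\eqref{e:shape} and \eqref{e:gaps}, the proofs of Lemma~\ref{l:info} and of
\eqref{e:final} use only that the tents take values in $[0,\e]$, are
$1/4$-Lipschitz, and vanish outside disjoint cells contained in $[1/6,1/3]$.
Therefore \eqref{e:final} holds with the new $\e$.

In \eqref{e:numbers}, the first upper bound is multiplied by $\theta^{-2}$, and
the other two remain valid because $\e$ has not increased. Thus
$578\,\theta^{-2}R/T^{2/3}>1/3$, which gives $R\ge\theta^2T^{2/3}/2000$. \qed

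\end{document}
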